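\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,xspace}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ProbeMax}{\textsf{ProbeMax}\xspace}
\newcommand{\Prophets}{\textsf{Free-Order Prophets}\xspace}
\newcommand{\Pandora}{\textsf{Pandora's Box with Commitment}\xspace}
\newcommand{\Santa}{\textsf{Multi-Dimensional Santa Claus}\xspace}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calV}{\mathcal{V}}

\title{A Short Proof of the Multi-Dimensional Santa Claus Theorem\\
and of its Probing and Stopping Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

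\begin{document}
\maketitle

\begin{abstract}
Segev and Singla derived efficient polynomial time approximation schemes (EPTAS) for four stochastic optimization problems from a single theorem, an EPTAS for the multi-dimensional Santa Claus problem. We give a short, elementary proof of this theorem. After rounding the loads, we guess the types of a few heavy jobs, compute a vertex of a linear program, and discard its fractional jobs. Neither dependent rounding nor concentration inequalities are needed, and the resulting algorithm is deterministic.

We also give complete derivations of the four applications: Free-Order Prophets, Pandora's Box with Commitment, and non-adaptive and adaptive ProbeMax. One argument covers the first two, and another covers the last two. The only external result we use is that linear programs can be solved in polynomial time.
\end{abstract}

\section{Introduction.}

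A recurring task in stochastic optimization is to decide which of $n$ independent random variables $X_1,\ldots,X_n$ to inspect, and in what order, knowing only their distributions. Think of a laboratory testing prototypes. If it can afford $k$ tests and keeps the best prototype tested, it faces the \ProbeMax problem. This problem is \emph{adaptive} when each test may depend on earlier outcomes, and \emph{non-adaptive} otherwise. If the laboratory may test everything in an order of its choice, but must adopt or abandon each prototype on the spot, it faces the \Prophets problem. Charging for each test turns the latter into \Pandora.

Segev and Singla~\cite{SS} proved that each of these problems has an EPTAS, that is, a $(1-\eps)$-approximation running in $t(\eps)\cdot\poly(|\calI|)$ time on inputs of length $|\calI|$. All four results rest on their theorem for \Santa, in which jobs with $D$-dimensional loads must cover the demands of $m$ unrelated machines of limited capacity. In the applications $m$ and $D$ grow with $1/\eps$, so the exponent of $|\calI|$ must be independent of all three parameters. Their proof achieves this through a strengthened linear program and dependent randomized rounding, which suggests the following question:
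\begin{quote}
\emph{Does the textbook method of guessing a few heavy items and rounding down a vertex already give these schemes?}
\end{quote}

\subsection{Main results.}

We show that it does. Our main contribution is a new proof of \cite[Theorem~2.1]{SS}, in the following form.

\begin{theorem}\label{thm:santa}
There is a deterministic algorithm that, given $\eps\in(0,1)$ and a feasible \Santa instance, finds an assignment respecting every capacity and covering a $1-\eps$ fraction of every demand. Its running time is $2^{\poly(m,D,1/\eps)}\cdot\poly(|\calI|)$.
\end{theorem}

By comparison, the original algorithm succeeds with probability at least $1/2$, and its running time bound is doubly exponential in $mD$. We go on to recover the four schemes stated in \cite[Theorems~1.1--1.4]{SS}.

\begin{theorem}\label{thm:stop}
\Prophets and \Pandora each admit a deterministic EPTAS, whose inspection order is fixed in advance.
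\end{theorem}

\begin{theorem}\label{thm:probe}
Non-adaptive \ProbeMax and adaptive \ProbeMax each admit a deterministic EPTAS.
\end{theorem}

For running time purposes, distributions are finite lists of rational values and probabilities. However, we access them only through $\E[(X_j-v)^+]$ and, for \ProbeMax, also $\Prob(X_j<v)$, so oracles for these quantities suffice. We do not revisit the multiple-selection extension outlined in \cite[Section~6.2]{SS}.

\subsection{High-level technical overview.}

An assignment polytope with $r$ side constraints has at most $r$ fractional jobs at any vertex. Discarding them preserves the capacities, and it barely affects the demands if their loads are small. To make these loads small, we fix the $r/\eps$ heaviest jobs of each covering constraint and truncate all other loads at $\eps/r$. Guessing these jobs by name would put the parameters in the exponent of $n$. However, once \emph{all} loads are rounded geometrically, down to the level $\eps/n$, only polylogarithmically many types of jobs remain, and jobs of equal type are interchangeable. It therefore suffices to guess types, and $(\ln n)^c\le c!\cdot n$.

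\paragraph{Comparison to Segev and Singla~\cite{SS}.}
Their types merge all loads below a constant threshold, so jobs of equal type are not interchangeable. They consequently guess a job count and the small-load totals for every machine and type, preserve these by the dependent rounding of Gandhi et al.~\cite{GKPS}, and calibrate the threshold against the number of types for a union bound. With finer types, all of these steps disappear.

Our applications keep the outline of their reductions. The buckets of Section~\ref{sec:stop}, as well as the logarithmic loads and configurations of Section~\ref{sec:probe}, are theirs. We simplify in two places. First, Section~\ref{sec:stop} uses only monotonicity, so inspection costs need no separate reduction. Second, our algorithm lets several machines share a capacity. The probing budget can then be imposed exactly, without guessing configuration sizes or randomly sparsifying the solution.

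\subsection{Further related work.}

Combining enumeration with vertex rounding is classical; see Frieze and Clarke~\cite{FC} and Grandoni and Zenklusen~\cite{GZ}, and see Lenstra et al.~\cite{LST} for the sparsity of assignment vertices. Liu~\cite{Liu} recently applied this method to non-adaptive selection under packing constraints, with an exponent that depends on $\eps$. Doron-Arad et al.~\cite{DKS} made the enumeration efficient for budgeted matroids by means of representative sets. Jansen and Maack~\cite{JM} used mixed-integer programming to obtain EPTASes for one-dimensional Santa Claus and for vector scheduling with few machine types. Absorbing a power of $\log n$ into the running time is also a standard device, used in~\cite{SS,MNPR} for guessing cardinalities.

Two of the applications have independent proofs. Liu et al.~\cite{LLPSS} treat \Prophets through a variable decomposition, a convex program, and randomized rounding. Mehta et al.~\cite{MNPR} treat non-adaptive \ProbeMax through a sequence of transformations of the distributions. The earlier, inefficient schemes for \ProbeMax are due to Chen et al.~\cite{CHL} and Fu et al.~\cite{FLX}. The latter builds on the block-adaptive policies of Bhalgat et al.~\cite{BGK} and of Li and Yuan~\cite{LY}.

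\section{EPTAS for \Santa.}\label{sec:santa}

In this section we prove Theorem~\ref{thm:santa}. Throughout the paper, we assume that $1/\eps\ge2$ is an integer and prove guarantees of the form $1-O(\eps)$. Rescaling $\eps$ gives the stated results.

\subsection{Problem description and main result.}

There are $n$ jobs and $m$ machines. Machine $i$ has a capacity $k_i$ and a demand $L_i\in\mathbb{Q}_+^D$, and job $j$ contributes a load of $\ell_{ij}\in\mathbb{Q}_+^D$ when placed on it. We must place each job on at most one machine, so that machine $i$ receives at most $k_i$ jobs, whose total load is at least $L_i$ in every dimension.

\paragraph{Integer programming formulation.}
It costs nothing to let a constraint involve several machines. Given sets $M_p\subseteq[m]$ and capacities $k_p$ for $p\in P$, and vectors $a^q\in\mathbb{Q}_+^{m\times n}$ for $q\in Q$, consider
\begin{equation}\label{IP}\tag{IP}
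\begin{array}{lll}
\text{(I)} & x_{ij}\in\{0,1\} & \forall\, i\in[m],\ j\in[n]\\[3pt]
\text{(II)} & \sum_{i\in[m]}x_{ij}\le1 & \forall\, j\in[n]\\[3pt]
\text{(III)} & \sum_{i\in M_p}\sum_{j\in[n]}x_{ij}\le k_p\qquad & \forall\, p\in P\\[3pt]
\text{(IV)} & a^q\cdot x\ge1 & \forall\, q\in Q.
\end{array}
\end{equation}
Any non-negative covering constraint can be written in the form (IV), by dividing by its demand, or omitted if this demand is zero. Let $r=|P|+|Q|\ge1$. \Santa is a special case with $r\le m(D+1)$, so the next theorem implies Theorem~\ref{thm:santa}.

\begin{theorem}\label{thm:IP}
In deterministic time $2^{\poly(m,r,1/\eps)}\cdot\poly(|\calI|)$, we can either correctly report that \eqref{IP} is infeasible, or find $x$ satisfying {\rm(I)--(III)} and $a^q\cdot x\ge1-\eps$ for all $q\in Q$.
\end{theorem}

\subsection{Step 1: Rounding the loads.}

Set $\bar a^q_{ij}=0$ if $a^q_{ij}<\eps/n$. Otherwise, let $\bar a^q_{ij}$ be the largest of $1,(1-\eps),(1-\eps)^2,\ldots$ that does not exceed $a^q_{ij}$. Then $a^q_{ij}\ge\bar a^q_{ij}\ge(1-\eps)\min\{a^q_{ij},1\}-\eps/n$. A solution $x^*$ of \eqref{IP} is binary and has at most $n$ ones, so it satisfies
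\begin{equation}\label{eq:rounded}
\bar a^q\cdot x^*\ \ge\ 1-2\eps\qquad\forall\, q\in Q.
\end{equation}
The \emph{type} of job $j$ is the array $(\bar a^q_{ij})_{i\in[m],q\in Q}$. Let $z=3+\ln(n/\eps)$. The rounded loads take at most $3+\frac1\eps\ln(n/\eps)\le z/\eps$ values, so the number of types is $T\le(z/\eps)^{mr}$.

\subsection{Step 2: Guessing the heavy jobs by type.}

Let $h=r/\eps$. We enumerate all sequences of at most $rh$ machine--type pairs. In each sequence, we replace every type by an arbitrary job of that type, using distinct jobs, and we skip the sequence if there are not enough of them. The resulting set $F\subseteq[m]\times[n]$ is called a \emph{guess}. With $c=mr^2h$, the inequality $z^c\le c!\,e^z$ bounds the number of sequences by
\[
(mT+1)^{rh}\ \le\ (2m)^{rh}(z/\eps)^c\ \le\ (2m)^{rh}\,\eps^{-c}\,c!\cdot\frac{e^3n}{\eps}\ =\ 2^{\poly(m,r,1/\eps)}\cdot n .
\]

\subsection{Step 3: The linear program.}

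Given a guess $F$, truncate the loads outside it by setting
\[
b^q_{ij}=\begin{cases}\bar a^q_{ij},&(i,j)\in F,\\ \min\{\bar a^q_{ij},1/h\},&(i,j)\notin F.\end{cases}
\]
Let $\mathrm{LP}(F)$ be the polytope of all $y\ge0$ that satisfy (II), (III), and
\[
y_{ij}=1\quad\forall\,(i,j)\in F,\qquad\qquad b^q\cdot y\ge1-2\eps\quad\forall\, q\in Q.
\]

\begin{lemma}\label{lem:feasible}
If \eqref{IP} is feasible, then $\mathrm{LP}(F)$ is non-empty for some guess $F$.
\end{lemma}
\begin{proof}
Let $x^*$ solve \eqref{IP}. For each $q$, mark the $h$ pairs in the support of $x^*$ with the largest $\bar a^q_{ij}$, or all of them if there are fewer than $h$. At most $rh$ pairs are marked, so some guess $F$ has the same multiset of machine--type pairs as the marked set. Permuting the jobs within each type preserves (I)--(III) and \eqref{eq:rounded}, which are the only properties of $x^*$ we use. We may therefore assume that $F$ is the marked set.

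Fix $q$. If no unmarked pair in the support has $\bar a^q_{ij}>1/h$, then $b^q\cdot x^*=\bar a^q\cdot x^*\ge1-2\eps$. Otherwise, each of the $h$ pairs marked for $q$ has $b^q_{ij}=\bar a^q_{ij}>1/h$, and $b^q\cdot x^*>1$. Hence $x^*\in\mathrm{LP}(F)$.
\end{proof}

\subsection{Step 4: Discarding the fractional jobs.}

Call job $j$ \emph{fractional} in $y$ if its column $(y_{ij})_{i\in[m]}$ is not integral. Jobs that appear in $F$ are never fractional, by (II).

\begin{lemma}\label{lem:vertex}
Every vertex $y$ of $\mathrm{LP}(F)$ has at most $r$ fractional jobs.
\end{lemma}
\begin{proof}
A fractional column is not a vertex of the simplex $\{w\ge0:\sum_iw_i\le1\}$. Each fractional job $j$ thus has a vector $u_j\ne0$, supported on its column, for which $y\pm u_j$ are non-negative and satisfy (II). If there were more than $r$ such jobs, the $r$ linear forms in the capacity and covering constraints would all vanish on some combination $u=\sum_j\alpha_ju_j\ne0$. After scaling so that all $|\alpha_j|\le1$, both $y+u$ and $y-u$ lie in $\mathrm{LP}(F)$, a contradiction.
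\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IP}]
Given a polytope described by rational inequalities, one can find a vertex or detect emptiness in polynomial time~\cite{GLS}. We do so for every $\mathrm{LP}(F)$. If all are empty, then \eqref{IP} is infeasible by Lemma~\ref{lem:feasible}. Otherwise, take any vertex $y$ found, and obtain $x$ by zeroing its fractional columns. Clearly $x$ satisfies (I)--(III). Each zeroed column avoids $F$ and sums to at most $1$, so it contributes at most $1/h$ to $b^q\cdot y$. By Lemma~\ref{lem:vertex},
\[
a^q\cdot x\ \ge\ b^q\cdot x\ \ge\ b^q\cdot y-r/h\ \ge\ 1-3\eps.\qedhere
\]
\end{proof}

\section{\Prophets and \Pandora.}\label{sec:stop}

In this section we prove Theorem~\ref{thm:stop}, using the case $D=1$ of Theorem~\ref{thm:santa}.

\subsection{Problem description.}

Inspecting $X_j$ costs $c_j\ge0$, with all costs zero in \Prophets. After each inspection, we either accept the value and stop, or lose it for good. As in~\cite{SS}, ending without accepting anything yields the value $0$. We maximize the expected accepted value minus the costs paid. Define
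\[
g_j(v)=\big(\E[(X_j-v)^+]-c_j\big)^+,\qquad
f_j(v)=v+g_j(v)=\max\big\{v,\ \E[\max\{X_j,v\}]-c_j\big\}.
\]
Note that $f_j$ is non-decreasing, while $g_j$ is non-negative and non-increasing.

The \emph{value} of a sequence $j_1,\ldots,j_s$ of distinct indices is $v_s$, where $v_0=0$ and $v_t=f_{j_t}(v_{t-1})$. It is earned by the following policy. For $t=s,\ldots,1$, skip $j_t$ if $v_t=v_{t-1}$; otherwise inspect it, and accept when $X_{j_t}\ge v_{t-1}$. Skipped and unused indices can be listed last in the inspection order, where they are never reached.

Conversely, let $\OPT(S)$ be the adaptive optimum on the index set $S$. Conditioning on the first action, and using $\OPT(S)\ge\OPT(S\setminus\{j\})\ge0$, gives $\OPT(S)=\max_{j\in S}f_j(\OPT(S\setminus\{j\}))$ for $S\ne\emptyset$. Hence $\OPT=\OPT([n])$ is the largest value of a sequence. For zero costs this description is well known~\cite{Hill,KMS}.

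\subsection{Step 1: Bucketing and guessing.}

With $G=\max_jg_j(0)$ we have $G\le\OPT\le nG$, and we may assume $G>0$. Trying $O(\log n)$ values, we guess $\calE$ with $\calE\le\OPT<2\calE$, and set $\Delta=\eps\calE$.

For the analysis, relabel so that $1,\ldots,n$ is an optimal sequence, with values $v_0\le\cdots\le v_n=\OPT$. Call $t$ a \emph{jump} if $\lfloor v_t/\Delta\rfloor>\lfloor v_{t-1}/\Delta\rfloor$. There are fewer than $2/\eps$ jumps. The individual jumps and the maximal runs of non-jumps partition $[n]$ into consecutive \emph{buckets} $B_1,\ldots,B_m$, with $m\le4/\eps$. Across a run of non-jumps, the value grows by less than $\Delta$.

Let $d_i$ be $\sum_{t\in B_i}(v_t-v_{t-1})$, rounded down to a multiple of $\eps\Delta$. We guess $m$ and $d_1,\ldots,d_m$, for which there are $(1/\eps)^{O(1/\eps)}$ options. The partial sums $\theta_i=d_1+\cdots+d_{i-1}$ satisfy
\begin{equation}\label{eq:theta}
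\theta_i\le v_{t-1}\quad\forall\, t\in B_i,\qquad\qquad\theta_{m+1}\ge\OPT-4\Delta .
\end{equation}

\subsection{Step 2: The one-dimensional instance.}

Machine $i\in[m]$ has demand $d_i$, and job $j$ contributes $g_j(\theta_i)$ to it. Its capacity is $1$ if $d_i>\Delta$, and $n$ otherwise. Placing $B_i$ on machine $i$ is feasible. Indeed, $d_i>\Delta$ forces $B_i$ to be a single jump, and by \eqref{eq:theta},
\[
\sum_{t\in B_i}g_t(\theta_i)\ \ge\ \sum_{t\in B_i}g_t(v_{t-1})\ =\ \sum_{t\in B_i}(v_t-v_{t-1})\ \ge\ d_i .
\]
Theorem~\ref{thm:santa} therefore returns an assignment that respects the capacities and gives each machine $i$ a load of at least $(1-\eps)d_i$.

\subsection{Final sequence and its value guarantee.}

List the jobs of machine $1$, then those of machine $2$, and so on. Let $u_i$ be the value of the prefix formed by machines $1,\ldots,i-1$.

\begin{lemma}
$u_i\ge(1-\eps)\theta_i-\Delta$ for every $i\in[m+1]$.
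\end{lemma}
\begin{proof}
We use induction, starting from $u_1=\theta_1=0$. If for every job $j$ of machine $i$ the map $f_j$ is applied to an argument of at most $\theta_i$, then each such job adds at least $g_j(\theta_i)$. Thus $u_{i+1}\ge u_i+(1-\eps)d_i$. Otherwise, some $f_j$ is applied to a larger argument, and
\[
u_{i+1}\ \ge\ f_j(\theta_i)\ =\ \theta_i+g_j(\theta_i)\ \ge\ \theta_i+(1-\eps)d_i-\Delta ,
\]
because either $d_i\le\Delta$ or $j$ is the only job on machine $i$. Both cases give the claim for $i+1$.
\end{proof}

By \eqref{eq:theta} and $\Delta\le\eps\cdot\OPT$, our sequence has value $u_{m+1}\ge(1-6\eps)\OPT$. Returning the best sequence over all guesses proves Theorem~\ref{thm:stop}.

\section{Non-Adaptive and Adaptive \ProbeMax.}\label{sec:probe}

In this section we prove Theorem~\ref{thm:probe}. The variables are now non-negative. A policy probes a set $S$ of at most $k$ of them, where $1\le k\le n$, and earns $\max_{j\in S}X_j$, an empty maximum being $0$. We write $\OPT$ for the optimum of whichever variant is being solved.

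\subsection{Preliminaries.}

\paragraph{Scaling.}
For $v\ge0$, let $\psi(v)$ be the sum of the $k$ largest numbers $\E[(X_j-v)^+]$. The standard threshold argument for prophet inequalities (cf.~\cite{SC}) gives
\[
\min\{v,\psi(v)\}\ \le\ \OPT\ \le\ v+\psi(v).
\]
For the upper bound, use $\max_{j\in S}X_j\le v+\sum_{j\in S}(X_j-v)^+$ and the fact that the event $j\in S$ is independent of $X_j$. For the lower bound, probe the set defining $\psi(v)$, and let $p$ be the probability that some outcome exceeds $v$. The first such outcome contributes at least $pv+(1-p)\psi(v)$ in expectation.

Start from $\mu=\max_j\E[X_j]\le\OPT$, which we may assume is positive, and double $\mu$ until $\psi(\mu)\le\mu$. This takes at most $\lceil\log_2k\rceil$ steps and ends with $\mu/2\le\OPT\le2\mu$. After dividing all variables by $\mu$, we have $1/2\le\OPT\le2$ and $\psi(1)\le1$.

\paragraph{Discretization.}
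As in~\cite{CHL,FLX}, we move to a grid of constant size. Let $H=1/\eps$, $K=1/\eps^2$, and $\calV=\{0,\eps,\ldots,K\eps=H\}$. Let $Y_j$ be the largest element of $\calV$ not exceeding $X_j$, and put
\[
\calM(S)=\max_{j\in S}Y_j,\qquad\beta_j=\E[(X_j-H)^+],\qquad\beta(S)=\sum_{j\in S}\beta_j .
\]
Note that $\beta(S)\le\psi(1)\le1$ whenever $|S|\le k$. The \emph{proxy value} of a policy is $\E[\calM(S)+\beta(S)]$.

\begin{lemma}\label{lem:proxy}
A policy with expected reward $R$ has a proxy value in $[R-\eps,R+2\eps]$.
\end{lemma}
\begin{proof}
Let $Z=\sum_{j\in S}(X_j-H)^+$, so that $\E[Z]=\E[\beta(S)]$. Let $Z'$ be the part of this sum coming from probes made after the first outcome above $H$. On every realization,
\[
\max_{j\in S}X_j-\eps\ \le\ \calM(S)+Z\ \le\ \max_{j\in S}X_j+Z'.
\]
By Markov's inequality, an outcome above $H$ is seen with probability at most $R/H\le2\eps$. Conditional on the history up to the first one, $Z'$ has expectation at most $\psi(H)\le1$. Hence $\E[Z']\le2\eps$.
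\end{proof}

\paragraph{Block trees.}
Take the complete $(K+1)$-ary tree with $d$ levels. A \emph{block tree} attaches a possibly empty set $S_B\subseteq[n]$ to each node $B$, so that the sets along any root--leaf path are disjoint and have total size at most $k$. A policy follows the tree by starting at the root, probing all of the current set, and moving to a child of its choice. By backward induction, the best proxy value obtainable in this way is $U_{\mathrm{root}}(0)$, where for $v,w\in\calV$,
\begin{equation}\label{eq:U}
\begin{aligned}
U_B(v)&=\beta(S_B)+\E\big[\varphi_B(\max\{v,\calM(S_B)\})\big],\\
\varphi_B(w)&=\begin{cases}w,&B\text{ is a leaf},\\ \max\{U_{B'}(w):B'\text{ is a child of }B\},&\text{otherwise}.\end{cases}
\end{aligned}
\end{equation}
We call $U_{\mathrm{root}}(0)$ the \emph{value} of the tree. The recursion computes this value along with a policy attaining it. It also shows that all $U_B$ and $\varphi_B$ are non-decreasing and $1$-Lipschitz.

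\subsection{Why shallow trees suffice.}

A non-adaptive solution is exactly a block tree with $d=1$. For the adaptive variant, we need a version of the block-adaptivity theorem of Fu et al.~\cite{FLX}. We prove it directly, borrowing from~\cite{LY,FLX} the idea of cutting a path where its continuation values change.

\begin{lemma}\label{lem:shallow}
For an explicit $d=\poly(1/\eps)$, some block tree with $d$ levels has a value within $\eps$ of the best proxy value of an adaptive policy.
\end{lemma}
\begin{proof}
For $v\in\calV$ and $|S|\le k$, let $W(v,S)$ be the maximum of $\E[\max\{v,\calM(S')\}+\beta(S')]$ over policies that adaptively probe a set $S'\subseteq[n]\setminus S$ with $|S'|\le k-|S|$. By backward induction, this maximum is attained by a deterministic policy whose action depends only on the current \emph{state} $(v,S)$. The function $W$ takes values in $[0,H+1]$, is non-decreasing in $v$, and is non-increasing in $S$. Define
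\[
\Phi(S)=\sum_{w\in\calV}W(w,S),\qquad\gamma=\eps/K,\qquad N=1+(K+1)(H+1)/\gamma .
\]
We show by induction on $s=0,\ldots,K$ that from any state $(v,S)$ with $v=H-s\eps$, one can earn at least $W(v,S)-s\gamma$ by probing at most $(s+1)N$ blocks, each determined by the $Y$-maxima of the previous ones. Taking $s=K$ and $S=\emptyset$, and padding with empty blocks, then proves the lemma with $d=(K+1)N$.

Let $j_1,j_2,\ldots$ be the fixed sequence that the optimal policy probes from $(v,S)$ as long as no $Y$-value exceeds $v$, and let $S_t=S\cup\{j_1,\ldots,j_t\}$. Since $\Phi(S_t)$ is non-increasing, this sequence splits into at most $N$ consecutive blocks on which $\lfloor\Phi(S_t)/\gamma\rfloor$ is constant. We probe these blocks in order until one contains a value above $v$. If none does, we stop with the same reward as the optimal policy. In particular, this settles $s=0$.

Otherwise, let $\tau$ be the first index with $Y_{j_\tau}>v$, and let $t$ be the last index of its block. The optimal policy reaches the state $(Y_{j_\tau},S_\tau)$. We reach $(w,S_t)$ for some $w\ge Y_{j_\tau}$, having collected at least as much $\beta$-reward. From $S_\tau$ to $S_t$, no term of $\Phi$ increases and their sum drops by less than $\gamma$, so
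\[
W(w,S_t)\ \ge\ W(Y_{j_\tau},S_t)\ \ge\ W(Y_{j_\tau},S_\tau)-\gamma .
\]
The unprobed variables are independent of our observations, and $w>v$. By induction, we can continue from $(w,S_t)$ with at most $sN$ further blocks and a further expected loss of at most $(s-1)\gamma$. Taking expectations completes the induction.
\end{proof}

From now on, $d=1$ in the non-adaptive variant, and $d$ is given by Lemma~\ref{lem:shallow} in the adaptive one. In both cases, Lemma~\ref{lem:proxy} shows that some block tree $(S_B^*)$ with $d$ levels has value at least $\OPT-2\eps$.

\subsection{The \Santa instance.}

\paragraph{Loads and guesses.}
Let $\delta=\eps^2/d$. For $v\in\calV\setminus\{H\}$, put $\lambda_{jv}=-\ln\Prob(Y_j\le v)\in[0,\infty]$, and compute a rational $\ell_{jv}\ge0$ with
\[
\min\{\lambda_{jv},1/\delta\}-\delta/n\ \le\ \ell_{jv}\ \le\ \lambda_{jv}.
\]
In the remaining dimension, put $\ell_{jH}=\beta_j$. We write $\lambda_v(S)$ and $\ell_v(S)$ for the sums over $j\in S$, so that $\Prob(\calM(S)\le v)=e^{-\lambda_v(S)}$. For each node $B$ and each $v\in\calV$, we guess the number $L_{Bv}$ obtained by rounding $\min\{\ell_v(S_B^*),1/\delta\}$ down to a multiple of $\delta$. The number of guesses depends only on $\eps$.

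\paragraph{Integer program.}
We form the following instance of \eqref{IP}.
\begin{itemize}
\item \emph{Jobs and machines:} The jobs are the variables. There is a machine for every \emph{configuration}, meaning a non-empty set $C$ of nodes that meets each root--leaf path at most once. Assigning $j$ to $C$ puts $j$ into $S_B$ for all $B\in C$. Assignments thus correspond exactly to families $(S_B)$ that are disjoint along paths.
\item \emph{Capacities:} For each root--leaf path, the configurations meeting it receive at most $k$ jobs in total. This says precisely that the sets on the path have total size at most $k$.
\item \emph{Demands:} $\ell_v(S_B)=\sum_{C\ni B}\sum_j\ell_{jv}x_{Cj}\ge L_{Bv}$ for all $B$ and $v$.
\end{itemize}
Here $m$ and $r$ depend only on $\eps$, and $(S_B^*)$ is feasible for the correct guess. With accuracy $\delta^2$, Theorem~\ref{thm:IP} then returns a block tree $(S_B)$ such that
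\begin{equation}\label{eq:cover}
\ell_v(S_B)\ \ge\ (1-\delta^2)L_{Bv}\ \ge\ \min\{\ell_v(S_B^*),1/\delta\}-2\delta\qquad\forall\, B,\ v .
\end{equation}

\subsection{Final policy and its approximation guarantee.}

\begin{lemma}\label{lem:compare}
The value of $(S_B)$ is at least that of $(S_B^*)$ minus $6\eps$.
\end{lemma}
\begin{proof}
For $v=H$, inequality \eqref{eq:cover} gives $\beta(S_B)\ge\beta(S_B^*)-2\delta$. For $v<H$, it gives $\lambda_v(S_B)\ge\min\{\lambda_v(S_B^*),1/\delta\}-3\delta$. As $e^{-x}$ is decreasing and $1$-Lipschitz for $x\ge0$, and $e^{-1/\delta}\le\delta$, we obtain
\[
\Prob(\calM(S_B)\le v)\ \le\ \Prob(\calM(S_B^*)\le v)+4\delta .
\]
Every function $\varphi$ on $\calV$ satisfies
\[
\E[\varphi(\calM(S))]=\varphi(H)-\sum_{v\in\calV\setminus\{H\}}\big(\varphi(v+\eps)-\varphi(v)\big)\,\Prob(\calM(S)\le v).
\]
When $\varphi$ is non-decreasing and $1$-Lipschitz, replacing $S_B^*$ by $S_B$ therefore lowers this expectation by at most $4\delta H$. Consequently, each level of the recursion \eqref{eq:U} adds at most $2\delta+4\delta H\le6\delta/\eps$ to the largest loss at the level below. The loss at the root is at most $6d\delta/\eps=6\eps$.
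\end{proof}

We evaluate the trees found for all guesses by \eqref{eq:U}, and return the policy of the best one. When $d=1$, this policy is a fixed set. By Lemma~\ref{lem:compare} its proxy value is at least $\OPT-8\eps$, so by Lemma~\ref{lem:proxy} its expected reward is at least $\OPT-10\eps\ge(1-20\eps)\OPT$. This proves Theorem~\ref{thm:probe}.

\section{Future Directions.}

Three of the four schemes above run in $2^{\poly(1/\eps)}\cdot\poly(|\calI|)$ time. The exception is adaptive \ProbeMax, where creating a machine for every configuration is far more expensive. It would be interesting to obtain a singly exponential dependence there as well. Our methods also leave untouched the question, raised in~\cite{SS}, of whether any of the four problems has a fully polynomial scheme.

{\small
\begin{thebibliography}{MNPR20}

\bibitem[BGK11]{BGK}
A.~Bhalgat, A.~Goel, and S.~Khanna.
Improved approximation results for stochastic knapsack problems.
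In \emph{SODA}, pages 1647--1665, 2011.

\bibitem[CHL+16]{CHL}
W.~Chen, W.~Hu, F.~Li, J.~Li, Y.~Liu, and P.~Lu.
Combinatorial multi-armed bandit with general reward functions.
In \emph{NIPS}, pages 1651--1659, 2016.

\bibitem[DKS22]{DKS}
I.~Doron-Arad, A.~Kulik, and H.~Shachnai.
An EPTAS for budgeted matroid independent set.
arXiv:2209.04654, 2022.

\bibitem[FC84]{FC}
A.~M. Frieze and M.~R.~B. Clarke.
Approximation algorithms for the $m$-dimensional 0--1 knapsack problem: Worst-case and probabilistic analyses.
\emph{European Journal of Operational Research}, 15(1):100--109, 1984.

\bibitem[FLX18]{FLX}
H.~Fu, J.~Li, and P.~Xu.
A PTAS for a class of stochastic dynamic programs.
In \emph{ICALP}, pages 56:1--56:14, 2018.

\bibitem[GKPS06]{GKPS}
R.~Gandhi, S.~Khuller, S.~Parthasarathy, and A.~Srinivasan.
Dependent rounding and its applications to approximation algorithms.
\emph{Journal of the ACM}, 53(3):324--360, 2006.

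\bibitem[GLS88]{GLS}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}.
Springer, 1988.

\bibitem[GZ10]{GZ}
F.~Grandoni and R.~Zenklusen.
Optimization with more than one budget.
arXiv:1002.2147, 2010.

\bibitem[Hil83]{Hill}
T.~P. Hill.
Prophet inequalities and order selection in optimal stopping problems.
\emph{Proceedings of the American Mathematical Society}, 88(1):131--137, 1983.

\bibitem[JM17]{JM}
K.~Jansen and M.~Maack.
An EPTAS for scheduling on unrelated machines of few different types.
arXiv:1701.03263, 2017.

\bibitem[KMS16]{KMS}
Y.~Kawase, K.~Makino, and K.~Seimi.
Optimal composition ordering problems for piecewise linear functions.
arXiv:1601.05480, 2016.

\bibitem[Liu26]{Liu}
Y.~Liu.
A PTAS for non-adaptive stochastic top-$k$ sum under general combinatorial constraints.
arXiv:2609.03685, 2026.

\bibitem[LLP+21]{LLPSS}
A.~Liu, R.~Paes Leme, M.~P\'al, J.~Schneider, and B.~Sivan.
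Variable decomposition for prophet inequalities and optimal ordering.
In \emph{EC}, page 692, 2021. arXiv:2004.10163.

\bibitem[LST90]{LST}
J.~K. Lenstra, D.~B. Shmoys, and \'E.~Tardos.
Approximation algorithms for scheduling unrelated parallel machines.
\emph{Mathematical Programming}, 46:259--271, 1990.

\bibitem[LY13]{LY}
J.~Li and W.~Yuan.
Stochastic combinatorial optimization via Poisson approximation.
In \emph{STOC}, pages 971--980, 2013.

\bibitem[MNPR20]{MNPR}
A.~Mehta, U.~Nadav, A.~Psomas, and A.~Rubinstein.
Hitting the high notes: Subset selection for maximizing expected order statistics.
In \emph{NeurIPS}, pages 15800--15810, 2020.

\bibitem[SC84]{SC}
E.~Samuel-Cahn.
Comparison of threshold stop rules and maximum for independent nonnegative random variables.
\emph{The Annals of Probability}, 12(4):1213--1216, 1984.

\bibitem[SS20]{SS}
D.~Segev and S.~Singla.
Efficient approximation schemes for stochastic probing and selection-stopping problems.
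\emph{Mathematics of Operations Research}, doi:10.1287/moor.2023.0242.
First posted in 2020 as arXiv:2007.13121; our numbering refers to the revised arXiv version.

\end{thebibliography}
}

\end{document}
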